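\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\CE{{\mathcal E}}
\def\CL{{\mathcal L}}
\def\CR{{\mathcal R}}
\def\CT{{\mathcal T}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sq}[1]{[\![\,#1\,]\!]}

\begin{document}

\title[Higher order Riesz transforms]
{Sharp dimension-free estimates for higher order Riesz transforms on
Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $L^p$ norm of a Riesz transform of order $m$ on the
Heisenberg group $\H^n$, scalar or matrix valued, is at most
$C_m\max(p,p')^{\max(1,m/2)}$ times its $L^2$ norm. This proves a
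conjecture of Sanjay and Thangavelu, and the exponent is optimal. For the
vector of all transforms of order $m$ we find the exact order of the $L^p$
norm in $n$ and $p$, and of the weak type $(1,1)$ norm in $n$. Its
individual components satisfy dimension-free weak type bounds for every $m$.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two purposes. The first is to prove the conjecture of Sanjay
and Thangavelu \cite{ST} that higher order Riesz transforms on the Heisenberg
group have $L^p$ bounds independent of the dimension. The second is to
determine how such bounds degenerate at the ends of the range $1<p<\infty$.
We begin with the notation.

Identify $\C^n$ with $\R^{2n}$ by $z_j=v_j+iv_{n+j}$ and put
$\omega(z,z')=\im(z\cdot\bar z')$. The group $\H^n$ is $\C^n\times\R$ with
the product $(z,u)(z',u')=(z+z',u+u'+\frac12\omega(z,z'))$. We use the left
invariant operators
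$$ T=\partial_u,\qquad X_j=\partial_{v_j}+\tfrac12\omega(z,e_j)T\quad
(1\le j\le 2n),\qquad \CL=-\sum_{j=1}^{2n}X_j^2, $$
together with $Z_j=X_j-iX_{n+j}$ and $\bar Z_j=X_j+iX_{n+j}$, $1\le j\le n$.
For a word $I=(i_1,\dots,i_m)$ let $X_I=X_{i_1}\cdots X_{i_m}$. An
\emph{operator of order $m\ge1$} is a sum $D=\sum_{|I|=m}A_IX_I$, where the
$A_I:E\to E'$ are linear maps between finite dimensional Hilbert spaces. Its
Riesz transform is
$$ R_D=D\CL^{-m/2}. $$
We write $\|\cdot\|_{p,p}$ for the operator norm on $L^p$ and
$\|\cdot\|_{\rm w}$ for the weak type $(1,1)$ norm. We also set
$$ p'=\frac p{p-1},\qquad p^*=\max(p,p'),\qquad
\nu=\max\Big(\frac m2-1,\,0\Big). $$

For the vector of first order transforms, dimension-free $L^p$ bounds are due
to Coulhon, M\"uller and Zienkiewicz \cite{CMZ}; see also \cite{LP1}. Our
main result applies to every $D$.

\begin{thm}\label{main}
For each $m\ge1$ there is a constant $C_m$ such that, for all $n$, all
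$1<p<\infty$ and all operators $D$ of order $m$ on $\H^n$,
$$ \|R_D\|_{p,p}\le C_m\,(p^*)^{1+\nu}\,\|R_D\|_{2,2}. $$
The constant does not depend on $E$ or $E'$, and the exponent $1+\nu$ cannot
be lowered.
\end{thm}

Consider now a solid harmonic $P(z)=\sum c_{\beta\gamma}z^\beta\bar z^\gamma$
of total degree $m$, and let $R_P=P(Z,\bar Z)\CL^{-m/2}$. By Geller's
description of the Weyl correspondence \cite{G} these are, up to conventions,
the higher order Riesz transforms of \cite{ST}. There dimension-free bounds
are conjectured in general, and proved when $P$ lies in the $U(n)$ orbit of a
monomial $z_1^k\bar z_2^l$ (\cite[Theorem 1.6]{ST}). The conjecture requires
a normalisation of $P$. We prove it with
$\|P\|_\infty=\sup_{|z|=1}|P(z)|$, and show that no essentially smaller norm
is possible.

\begin{thm}\label{harm}
Let $P$ be a solid harmonic of degree $m$ on $\C^n$ with values in $\C^N$.
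For $1<p<\infty$ we have, with constants independent of $n$, $N$ and $P$,
$$ C_{m,p}^{-1}\|P\|_\infty\le\|R_P\|_{p,p}\le
C_m(p^*)^{1+\nu}\|P\|_\infty . $$
\end{thm}

On Euclidean spaces, dimension-free bounds for the vector of transforms
attached to an orthonormal basis of spherical harmonics go back to
Duoandikoetxea and Rubio de Francia \cite{DR}. Bounds of that kind control a
single transform by the $\ell^2$ norm of the coefficients of $P$, which may be
far larger than $\|P\|_\infty$. For $P=z_1^m+\dots+z_n^m$, $m\ge2$, the two
norms are $\sqrt n$ and $1$.

Next we look at the endpoint $p=1$. Let $\nabla^mf=(X_If)_{|I|=m}$, a
function with values in the Hilbert space $\CT_m=(\C^{2n})^{\otimes m}$, and
let $\CR_m=\nabla^m\CL^{-m/2}$. Ouyang, Spector and Stockdale \cite{OSS}
recently used an obstacle problem to prove a dimension-free weak type bound
for the Euclidean analogue of $\CR_1$. Mao, Wang and Zhang \cite{MWZ}
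extended it to all stratified groups. The method also covers order two; see
Ba\~nuelos, Hormozi and Volberg \cite{BHV}, whose Theorem 3.7 implies the
Euclidean analogue of Theorem \ref{main} for $m=2$. The following theorem
shows that these endpoint bounds fail from order three on, and by exactly how
much.

\begin{thm}\label{full}
For all $m,n\ge1$ and $1<p<\infty$,
$$ \|\CR_m\|_{p,p}\asymp p^*\min(n,p')^{\nu},\qquad
\|\CR_m\|_{\rm w}\asymp n^{\nu}, $$
where the implied constants depend only on $m$.
\end{thm}

A threshold at order two is known for the Laplacian with drift, see Li and
Sj\"ogren \cite{LS}, and this suggested our lower bounds. For a single
component of $\CR_m$ there is no such threshold.

\begin{thm}\label{weak}
If $D=\sum_{|I|=m}\xi_IX_I$ with $\xi_I\in\C$, then
$\|R_D\|_{\rm w}\le C_m(\sum|\xi_I|^2)^{1/2}$. In particular
$\|R_P\|_{\rm w}\le C_m(\sum|c_{\beta\gamma}|^2)^{1/2}$ for every scalar
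solid harmonic $P$ of degree $m$.
\end{thm}

Since $\sum\beta!\gamma!|c_{\beta\gamma}|^2$ is invariant under $U(n)$, the
operators of \cite[Theorem 1.6]{ST} are therefore of weak type $(1,1)$
uniformly in $n$.

The upper bound in Theorem \ref{main} and Theorem \ref{harm} are proved in
Section 2. We use a bilinear heat flow argument in the tradition of
\cite{PV,DV}. To bring in the $L^2$ norm of $R_D$ we conjugate $D$ by complex
powers of a weight, a device familiar from the theory of commutators
\cite{CRW}, and note that the result is a polynomial in the exponent. The
weak type estimates are proved in Section 3 by means of a dimension-free
decomposition of Calder\'on--Zygmund type. Section 4 completes the proof of
Theorem \ref{full}, and with it the optimality in Theorem \ref{main}. In
Section 5 we transfer the $L^p$ bounds to the reduced Heisenberg group and to
Hermite and special Hermite expansions.

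\section{Higher order Riesz transforms on $L^p(\H^n)$}

From now on $C$ denotes positive constants depending only on $m$. For fixed
$n$ we use the following facts from \cite{F}. The scalar transforms $R_D$ are
Calder\'on--Zygmund operators, hence of weak type $(1,1)$ and of norm
$O(p^*)$ on $L^p$. The domain of $\CL^{j/2}$ in $L^2$ consists of the
functions $a$ with $\nabla^ia\in L^2$ for $0\le i\le j$, and $C_c^\infty$ is
a core.

These facts dispose of small dimensions. Write $D=\sum B_lD^{(l)}$, where the
$D^{(l)}$ form a basis of the scalar operators of order $m$. Equivalence of
norms on this finite dimensional space, applied to the matrix coefficients of
$D$, gives $\|B_l\|\le C_{m,n}\|R_D\|_{2,2}$. Scalar operators extend to
Hilbert space valued $L^p$ with the same norm, so
$\|R_D\|_{p,p}\le C_{m,n}\,p^*\|R_D\|_{2,2}$. In proving upper bounds we may
thus assume
$$ n\ge16m(m+1). $$

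We first record some $L^2$ estimates. For real $c$ with $|c|\le n/2$ put
$\CL_c=\CL+icT$, $S_t^c=e^{-t\CL_c}$ and $S_t=S_t^0$. Thus
$S_tF(x)=\int F(xy)h_t(y)\,dy$, where the heat kernel $h_t$ is a positive,
symmetric Schwartz function of integral one. In the Schr\"odinger
representation with parameter $\lambda$ the eigenvalues of $\CL$ are
$(2k+n)|\lambda|$. Hence the commuting operators $\CL_c$ satisfy
$\frac12\CL\le\CL_c\le\frac32\CL$.

Express $D$ through words in the $Z_j$ and $\bar Z_j$, and write
$D=\sum_{|k|\le m}D_k$, where $D_k$ collects the words in which the number of
$\bar Z$'s exceeds the number of $Z$'s by $k$. The $D_k$ are the Fourier
coefficients of $D$ under the rotations $z\mapsto e^{i\vartheta}z$, which
commute with $\CL$. Therefore $\|R_{D_k}\|_{2,2}\le\|R_D\|_{2,2}$. When
$D=\nabla^j$ we have $D_k=\Pi_k\nabla^j$ for mutually orthogonal projections
$\Pi_k$ of $\CT_j$. The relation $[Z_j,\bar Z_l]=-2i\delta_{jl}T$ gives
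\begin{equation}\label{comm}
\CL D_k=D_k\CL_{2k},\qquad D_kS_{2t}=S_tD_kS_t^{-2k}.
\end{equation}
In particular $\CL^{-s}D_k=D_k\CL_{2k}^{-s}$. So if $D$ has order $j\le m$
and $0\le s\le j/2$, then
\begin{equation}\label{bil}
|\langle Da,b\rangle|\le C\|R_D\|_{2,2}\,\|\CL^{j/2-s}a\|_2\,\|\CL^sb\|_2 .
\end{equation}
Likewise $\CL_2^sZ_j=Z_j\CL^s$ and $\CL_{-2}^s\bar Z_j=\bar Z_j\CL^s$ show
that $\|\CL^s\nabla a\|_2\asymp\|\nabla\CL^sa\|_2=\|\CL^{s+1/2}a\|_2$ for
$0\le s\le m$. By induction,
\begin{equation}\label{sob}
\|\nabla^ja\|_2\asymp\|\CL^{j/2}a\|_2,\qquad 0\le j\le m.
\end{equation}

For a family of functions $(a_t)_{t>0}$ on $\H^n$ let
$\sq{a_t}^2=\int_0^\infty\|a_t\|_2^2\,dt/t$. We reduce Theorem \ref{main} to
the following proposition, in which $D$ does not appear.

\begin{prop}\label{key}
Let $1<r\le2$, $q=r'$, $\kappa\in\{r-1,1\}$ and $|c|\le2m$. Let
$\re\alpha=r/2-\kappa$ and $|\im\alpha|\le1$. Suppose that
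$0\le\phi\in C_c(\H^n)$, $0<\|\phi\|_r\le2$, and that $f\in C_c(\H^n,E)$
satisfies $|f|\le\phi^\kappa$. Put
$$ W_t=S_t\phi,\qquad a_t=W_t^\alpha\,S_t^cf. $$
Then $a_t$ lies in the domain of $\CL^{m/2}$, and for $1\le j\le m$:
\begin{enumerate}
\item[(i)] $\sq{t^{j/2}\nabla^ja_t}^2\le Cq^j$;
\item[(ii)] $\sq{t^{j/2}W_t^\alpha\nabla^jS_t^cf}^2\le Cq$, provided $j=1$
or $\kappa\le1/2$;
\item[(iii)] $\sq{t^{m/4}\CL^{m/4}a_t}^2\le Cq^{1+\nu}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
We may assume $D=D_k$. Take $f\in C_c^\infty(\H^n,E)$ and
$g\in C_c^\infty(\H^n,E')$ with $\|f\|_p=\|g\|_{p'}=1$, and put
$F_t=S_t^{-2k}f$, $G_t=S_tg$. By the spectral theorem and \eqref{comm},
\begin{equation}\label{rep}
\langle R_Df,g\rangle=\frac{2^{m/2}}{\Gamma(m/2)}
\int_0^\infty t^{m/2}\langle DF_t,G_t\rangle\,\frac{dt}t .
\end{equation}
Let $q=p^*$, $r=q'$, $\phi=|f|^{p/r}+|g|^{p'/r}$ and $W_t=S_t\phi$. The
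numbers $\kappa=r/p$ and $\tilde\kappa=r/p'$ are $r-1$ and $1$ in some order,
and $|f|\le\phi^\kappa$, $|g|\le\phi^{\tilde\kappa}$.

At each point of $\H^n$ the expression $W_t^{-\alpha}D(W_t^\alpha F_t)$ is a
polynomial in $\alpha$ of degree at most $m$, equal to $DF_t$ at $\alpha=0$.
Lagrange interpolation at the nodes $\alpha_l=r/2-\kappa+il/m$, $0\le l\le m$,
gives numbers $\gamma_l$ with $|\gamma_l|\le C$ such that
$$ \langle DF_t,G_t\rangle=\sum_{l=0}^m\gamma_l\,
\big\langle D(W_t^{\alpha_l}F_t),\,W_t^{-\bar\alpha_l}G_t\big\rangle . $$
Since $\re(-\bar\alpha_l)=r/2-\tilde\kappa$, Proposition \ref{key} applies to
both weighted functions. By \eqref{bil} with $s=m/4$, the Cauchy--Schwarz
inequality and (iii), the modulus of \eqref{rep} is at most
$Cq^{1+\nu}\|R_D\|_{2,2}$.
\end{proof}

To prove the proposition we need dimension-free information on the
derivatives of the heat kernel. The proof of the next lemma is postponed for
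the moment. We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{lem}\label{ker}
For $0\le j\le m$, $|c|\le4m$ and $t>0$ there is
$\theta=\theta^{j,c}_t:\H^n\to\CT_j$ such that
$$ \nabla^jS_t^cF(x)=t^{-j/2}\int\theta(y)\otimes F(xy)\,h_t(y)\,dy . $$
The integral $\int\theta h_t$ is $1$ if $j=0$ and $0$ otherwise. For every
linear map $\Xi$ from $\CT_j$ to a Hilbert space,
$$ \|\Xi\theta\|_{L^s(h_t)}\le Cs^{j/2}\|\Xi\|_{HS},\qquad 1\le s<\infty . $$
In particular $|\theta|\le C$ when $j=0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $t$ and $x$, and let $\E$ denote integration in $y$ against $h_t(y)dy$.
Put
$$ \rho=\frac{W_t(xy)}{W_{2t}(x)},\qquad
\zeta=\frac{S_tf(xy)}{W_{2t}(x)^\kappa},\qquad \zeta_0=\E\zeta,\qquad
Y=|\rho-1|+|\zeta-\zeta_0| . $$
We have $\E\rho=1$. Jensen's inequality gives $|S_tf|\le W_t^\kappa$, so
$|\zeta|\le\rho^\kappa$, $|\zeta_0|\le1$ and $Y\le3+2\rho$. Define two
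nonnegative functions of $(x,t)$ by
$$ \CE=\E\rho^r-1,\qquad \Delta=\E\min(Y,Y^2)\le5 . $$

\emph{Step 1.} We claim that
\begin{equation}\label{tel}
\int_0^\infty\!\!\int_{\H^n}W_{2t}^r\,(\Delta+q\CE)\,dx\,\frac{dt}t\le Cq,
\end{equation}
and that the inner integral is finite for every $t$.

Let $\psi(\rho)=\rho^r-1-r(\rho-1)$, so that $\CE=\E\psi(\rho)$. With
$\ell=(r-1)\log\rho$ we have
$$ \psi(\rho)=(r-1)(\rho\log\rho-\rho+1)+\rho(e^\ell-1-\ell). $$
Both terms are nonnegative and $r-1\ge1/q$. It follows that
\begin{align}
\min(|\rho-1|,|\rho-1|^2)&\le Cq\,\psi(\rho) &&(\rho>0),\label{psi1}\\
\rho\log^j\rho&\le Cq^j\,\psi(\rho) &&(\rho\ge2,\ 1\le j\le m).\label{psi2}
\end{align}
Here the first term gives \eqref{psi1} and the case $j=1$ of \eqref{psi2},
and the second gives the cases $j\ge2$.

Next let $\sigma=r-2\kappa\in[-1,1]$ and
\begin{align*}
\beta&=|\zeta|^2\rho^\sigma-|\zeta_0|^2
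-2\re\langle\zeta-\zeta_0,\zeta_0\rangle-\sigma|\zeta_0|^2(\rho-1)\\
&=|\zeta-\zeta_0|^2\rho^\sigma
+2\re\langle\zeta-\zeta_0,\zeta_0\rangle(\rho^\sigma-1)
+|\zeta_0|^2\big(\rho^\sigma-1-\sigma(\rho-1)\big).
\end{align*}
If $|\rho-1|\le\frac12$, the second line gives
$\beta\ge\frac14|\zeta-\zeta_0|^2-C|\rho-1|^2$. Otherwise $Y\le C|\rho-1|$,
and the first line gives $\beta\ge-C|\rho-1|$. In both cases \eqref{psi1}
yields $\min(Y,Y^2)\le8\beta+Cq\psi(\rho)$. Taking expectations,
$$ \Delta+q\CE\le8\big(\E[|\zeta|^2\rho^\sigma]-|\zeta_0|^2\big)+Cq\CE . $$
Multiply by $W_{2t}^r$ and integrate in $x$. As $S_t$ preserves integrals,
the right side becomes $J(t)-J(2t)$, where
$$ J(t)=\int\big(8|S_tf|^2W_t^\sigma+CqW_t^r\big)\,dx . $$
Since $|S_tf|^2W_t^\sigma\le W_t^r$, we have $0\le J(t)\le Cq$. The integral
of $J(t)-J(2t)$ against $dt/t$ over a compact subinterval of $(0,\infty)$ is
at most $(\log2)\sup J$, and \eqref{tel} follows.

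\emph{Step 2.} We show that for $1\le i\le j\le m$,
\begin{equation}\label{pt}
t^{i/2}\bigg(\frac{|\nabla^iW_{2t}|}{W_{2t}}
+\frac{|\nabla^iS_{2t}^cf|}{W_{2t}^\kappa}\bigg)
\le C\,(\Delta+q^j\CE)^{i/(2j)} .
\end{equation}
Write $W_{2t}=S_tW_t$ and $S_{2t}^cf=S_t^{2c}S_tf$. By Lemma \ref{ker} the
left side equals
$$ \big|\E[\theta_t^{i,0}(\rho-1)]\big|
+\big|\E[\theta_t^{i,2c}\otimes(\zeta-\zeta_0)]\big| . $$
Pairing with a unit tensor, we bound each term by $\E[Y\Theta]$, where
$\Theta=|\Xi\theta|$ for some $\Xi$ with $\|\Xi\|_{HS}=1$. The moment bounds
of the lemma give $\delta=\delta(m)>0$ with
$\E\exp(2\delta\Theta^{2/i})\le C$. Consider the event
$A=\{\rho\le2\exp(\delta\Theta^{2/i})\}$. As
$Y^2\le(3+2\rho)\min(Y,Y^2)$,
$$ \E[Y\Theta\1_A]\le\Delta^{1/2}\big(\E[(3+2\rho)\Theta^2\1_A]\big)^{1/2}
\le C\Delta^{1/2}\le C\Delta^{i/(2j)} . $$
Outside $A$ we have $\rho>2$ and $Y\Theta\le C\rho\log^{i/2}\rho$. Jensen's
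inequality for the probability density $\rho$, followed by \eqref{psi2},
gives
$$ \E[Y\Theta\1_{A^c}]\le
C\big(\E[\rho\log^j\!\rho\;\1_{\{\rho>2\}}]\big)^{i/(2j)}
\le C(q^j\CE)^{i/(2j)} . $$
This proves \eqref{pt}.

\emph{Step 3.} By the Leibniz and chain rules, $|\nabla^ja_{2t}|$ is at most
$C$ times a sum of at most $C$ products
$$ W_{2t}^{r/2}\,\frac{|\nabla^{i_0}S_{2t}^cf|}{W_{2t}^\kappa}
\prod_{l\ge1}\frac{|\nabla^{i_l}W_{2t}|}{W_{2t}},\qquad i_0+i_1+\dots=j. $$
Lemma \ref{ker} also gives $|S_t^cf|\le CW_t^\kappa$. Hence
$$ |a_t|^2\le CW_t^r,\qquad
t^j|\nabla^ja_{2t}|^2\le CW_{2t}^r(\Delta+q^j\CE). $$
In view of Step 1, this proves (i) and the assertion about the domain.

Part (ii) for $j=1$ follows from \eqref{pt} and \eqref{tel}. If
$\kappa\le\frac12$, then $|\zeta-\zeta_0|^2$ is bounded both by $Y^2$ and by
$C(1+\rho)\le C(2+Y)$. Thus $\E|\zeta-\zeta_0|^2\le C\Delta$. Using the
Cauchy--Schwarz inequality in Step 2 we get
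$t^j|\nabla^jS_{2t}^cf|^2\le CW_{2t}^{2\kappa}\Delta$, which gives the rest
of (ii).

For $m\ge2$, part (iii) follows from (i), \eqref{sob} and the inequality
$\|\CL^{m/4}a\|_2^2\le\|\CL^{1/2}a\|_2\|\CL^{(m-1)/2}a\|_2$.

Finally let $m=1$. Put $a_t^0=W_t^\alpha S_tf$ and $\theta=\theta_t^{0,2c}$.
Then
$$ a_{2t}-S_ta_t^0=W_{2t}^{\alpha+\kappa}\,
\E\big[(\theta-1)(\zeta-\zeta_0)+(1-\rho^\alpha)\zeta\big]. $$
Since $\rho^\kappa|1-\rho^\alpha|\le C|\rho-1|$, the modulus of this is at
most $CW_{2t}^{r/2}\,\E Y\le CW_{2t}^{r/2}\Delta^{1/2}$. Moreover
$\|a_t^0-S_ta_t^0\|_2\le t^{1/2}\|\nabla a_t^0\|_2$. Therefore
$\sq{a_{2t}-a_t^0}^2\le Cq$, and the case $c=0$ reads
$\sq{a^0_{2t}-a_t^0}^2\le Cq$. From
$$ a_{4t}-a_{2t}=(a_{4t}-a_{2t}^0)+(a_{2t}^0-a_t^0)+(a_t^0-a_{2t}) $$
we see that $d_t=a_t-a_{2t}$ satisfies $\sq{d_t}^2\le Cq$. By (i),
$$ \sq{t^{1/4}\CL^{1/4}d_t}^2\le\sq{d_t}\,\sq{t^{1/2}\nabla d_t}\le Cq . $$
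As $t\to\infty$ we have $\|a_t\|_2^2\le C\|W_t\|_r^r\to0$, so
$a_t=\sum_{l\ge0}d_{2^lt}$ in $L^2$. Consequently
$\sq{t^{1/4}\CL^{1/4}a_t}\le Cq^{1/2}\sum_{l\ge0}2^{-l/4}$, which is (iii).
\end{proof}

We turn to the lemma. We differentiate under the Wiener integral, a standard
technique which was applied on the Heisenberg group in \cite{DrM}.

\begin{proof}[Proof of Lemma \ref{ker}]
By dilation we may take $t=1$, and we may assume $s\ge2$. For $\xi\in\CT_j$
we shall find a representation
\begin{equation}\label{prob}
\sum_I\xi_IX_IS_1^cF(x)=\E[\Lambda_\xi F(x\mathbf Y)],\qquad
\|\Lambda_\xi\|_s\le Cs^{j/2}|\xi|,
\end{equation}
where $\mathbf Y$ has density $h_1$ and $\Lambda_\xi$ is linear in $\xi$.
Conditioning on $\mathbf Y=y$ then defines $\theta(y)$ and gives the bound
for scalar valued $\Xi$. The general bound follows from Minkowski's
inequality in $L^{s/2}$. The computation is valid for smooth $F$ with bounded
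left invariant derivatives of all orders $\ge0$, and $F=1$ gives the value of
$\int\theta h_1$. We write $S_1^c=S_{1/2}S_{1/2}^{2c}$ and treat the two
factors separately.

The Fourier transform of $h_{1/2}(z,\cdot)$ at $\lambda=2\mu$ is (see
\cite{T})
$$ \Big(\frac\mu{\sinh\mu}\Big)^n\cdot(2\pi)^{-n}e^{-|z|^2/2}\cdot
\exp\Big(-\frac{|z|^2}2(\mu\coth\mu-1)\Big). $$
The last factor is a characteristic function in $\mu$. Indeed, it is a limit
of compound Poisson ones, because
$\mu\coth\mu-1=2\sum_{k\ge1}\big(1-\frac{\pi^2k^2}{\pi^2k^2+\mu^2}\big)$.
Also $\mu/\sinh\mu$ is the characteristic function of the density
$\varsigma(\eta)=\frac\pi4\cosh^{-2}(\pi\eta/2)$. So $h_{1/2}$ is the density
of
$$ \mathbf B'=\mathbf B''\cdot\big(0,\tfrac12(\eta_1+\dots+\eta_n)\big), $$
where $\mathbf B'',\eta_1,\dots,\eta_n$ are independent and each $\eta_k$ has
density $\varsigma$.

Choose disjoint sets $K_0,\dots,K_m\subset\{1,\dots,n\}$ of size
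$N=\lfloor n/(m+1)\rfloor\ge16m$. We have $S_{1/2}^{2c}=S_{1/2}e^{-icT}$, and
we realise $e^{-icT}$ by shifting the contour by $2ic/N$ in each variable
$\eta_k$, $k\in K_0$. Note that $|2c/N|\le\frac12$, while $\varsigma$ is
holomorphic for $|\im\eta|<1$. A derivative $T$ can be removed by integrating
by parts in any one of the other variables, and we average over the variables
of one set $K_b$. For $0\le l\le m$ this gives
$T^lS_{1/2}^{2c}F(x)=\E[\sigma_lF(x\mathbf B')]$, where
$$ \sigma_l=\prod_{k\in K_0}\frac{\varsigma(\eta_k+2ic/N)}{\varsigma(\eta_k)}
\ \prod_{b=1}^l\bigg(\frac{2\pi}N\sum_{k\in K_b}
\tanh\frac{\pi\eta_k}2\bigg). $$
The first product has mean one. As $|\cosh(a+ib)|\ge\cosh a\,|\cos b|$, it is
bounded by $\cos^{-2N}(\pi c/N)\le C$. The other factors are independent
averages of bounded symmetric variables, so Khintchine's inequality gives
\begin{equation}\label{sig}
\|\sigma_l\|_s\le C\min(1,s/n)^{l/2}.
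\end{equation}

Now let $B$ be a standard Brownian motion in $\R^{2n}$, independent of the
variables above, and let $V=\int_0^1B_\tau\,d\tau$. The variable
$\mathbf B=(B_1,\frac12\int_0^1\omega(B,dB))$ has density $h_{1/2}$.
Replacing $B_\tau$ by $B_\tau+\tau a$ changes $\mathbf B$ into
$(a,-\omega(a,V))\,\mathbf B$ and does not change $\omega(a,V)$. Hence, by
the Cameron--Martin formula, for $(a,b)\in\H^n$,
$$ S_{1/2}F\big(x(a,b)\big)=
\E\Big[F\big(x\,\mathbf B\,(0,b+\omega(a,V))\big)\,
e^{a\cdot B_1-|a|^2/2}\Big]. $$
To compute $X_I$ we take
$(a,b)=(\epsilon_1e_{i_1},0)\cdots(\epsilon_je_{i_j},0)$, that is,
$$ a=\sum_k\epsilon_ke_{i_k},\qquad
b=\tfrac12\sum_{k<l}\epsilon_k\epsilon_l\,\omega(e_{i_k},e_{i_l}), $$
and apply $\partial=\partial_{\epsilon_1}\cdots\partial_{\epsilon_j}$ at
$\epsilon=0$. We obtain
$$ \sum_I\xi_IX_IS_{1/2}F(x)=\sum_{l=0}^j\E[Q_l\,T^lF(x\mathbf B)], $$
where the $Q_l$ are the coefficients of the polynomial
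$$ Q(\tau)=\sum_I\xi_I\,\partial
\exp\big(a\cdot B_1+\tau\omega(a,V)+\tau b-\tfrac12|a|^2\big). $$
Thus the identity in \eqref{prob} holds with $\mathbf Y=\mathbf B\mathbf B'$
and $\Lambda_\xi=\sum_lQ_l\sigma_l$.

It remains to estimate $Q_l$. Let $|\xi|=1$ and $-1\le\tau\le1$. The Gaussian
vector $G$ defined by $a\cdot G=a\cdot B_1+\tau\omega(a,V)$ has covariance
$(1+\tau^2/3)\,\mathrm{Id}$, because $\omega(a,a)=0$. The exponential in $Q$
factors as
$$ \exp\big(a\cdot G-\tfrac12\E(a\cdot G)^2\big)\,
\exp\big(\tau b+\tfrac16\tau^2|a|^2\big). $$
The derivatives of order $i$ of the first factor form the Hermite tensor of
degree $i$ in $G$. Its pairing with a unit tensor has $L^2$ norm at most $C$,
hence $L^s$ norm at most $Cs^{i/2}$ by hypercontractivity \cite{J}. The
second factor is the exponential of a quadratic form in $\epsilon$. Its mixed
derivatives of odd order vanish at $0$. Those of order $2k$ are sums, over
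pairings, of $\tau^k$ times products of $k$ entries of the matrix
$\frac12\omega+\frac\tau3\mathrm{Id}$. This matrix has Hilbert--Schmidt norm
at most $C\sqrt n$, so contracting $\xi$ with $k$ copies of it produces a
tensor of norm at most $Cn^{k/2}$. Therefore
$$ Q(\tau)=\sum_{2k\le j}\tau^kQ^{(k)}(\tau),\qquad
\|Q^{(k)}(\tau)\|_s\le Cn^{k/2}s^{j/2-k}, $$
where $Q^{(k)}$ is a polynomial of degree at most $j-k$. Its coefficients
obey the same bound, and only the terms with $k\le l$ contribute to $Q_l$.
For these terms \eqref{sig} gives $\|\sigma_l\|_s\le C(s/n)^{k/2}$. By
independence, $\|Q_l\sigma_l\|_s\le Cs^{j/2}$, which proves \eqref{prob}.
\end{proof}

Theorem \ref{harm} is now a matter of estimating an $L^2$ norm.

\begin{proof}[Proof of Theorem \ref{harm}]
We claim that, for every $n\ge1$,
\begin{equation}\label{l2}
\|P\|_\infty\le\|R_P\|_{2,2}\le(2^mm!)^{1/2}\|P\|_\infty .
\end{equation}
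Given this, the upper bound follows from Theorem \ref{main}. The lower bound
follows from the upper bound for $p'$ and the Riesz--Thorin inequality
$\|R_P\|_{2,2}^2\le\|R_P\|_{p,p}\|R_P\|_{p',p'}$.

Realise the representation with parameter $\lambda$ on the Fock space of
entire functions in $L^2(\C^n,\pi^{-n}e^{-|w|^2}dw)$. There $Z_j$ and
$\bar Z_j$ act, in an order depending on the sign of $\lambda$, as
$i\sqrt{2|\lambda|}\,w_j$ and $i\sqrt{2|\lambda|}\,\partial_{w_j}$. The
operator $\CL$ multiplies the homogeneous part $\psi_k$ of a polynomial
$\psi$ by $(2k+n)|\lambda|$.

Placing all the $Z$'s before all the $\bar Z$'s in $P(Z,\bar Z)$, or after
them, or symmetrising, gives the same operator. Indeed, the correction terms
involve only positive powers of the Laplacian applied to $P$. So we may place
the derivatives on the left. As $\partial_{w_j}$ is the adjoint of $w_j$, the
function $P(Z,\bar Z)\psi$ is then $i^m(2|\lambda|)^{m/2}$ times the
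orthogonal projection of $P(w)\psi$, or of $P(\bar w)\psi$, onto the Fock
space. Now $|P(w)|\le\|P\|_\infty|w|^m$ and
$$ \big\||w|^m\psi\big\|^2=\sum_k\frac{\Gamma(n+k+m)}{\Gamma(n+k)}
\|\psi_k\|^2\le m!\sum_k(2k+n)^m\|\psi_k\|^2 . $$
Plancherel's theorem gives the second inequality in \eqref{l2}.

For the first, fix $w\in\C^n$ with $|w|=1$ and $0\ne\chi\in C_c^\infty(\H^n)$.
Insert $f=e^{is\re(z\cdot w)}\chi$ into
$\|P(Z,\bar Z)f\|_2^2\le\|R_P\|_{2,2}^2\langle\CL^mf,f\rangle$. Dividing by
$s^{2m}$ and letting $s\to\infty$, we get $|P(w)|\le\|R_P\|_{2,2}$.
\end{proof}

\section{Weak type estimates for higher order Riesz transforms}

Here we prove Theorem \ref{weak} and the bound
$\|\CR_m\|_{\rm w}\le Cn^\nu$. For $m=1$ the latter is
\cite[Theorem 1.1]{MWZ}, which gives the constant $2$ for real functions on
any stratified group.

For $m=2$ we use the Br\'ezis--Strauss decomposition \cite{BS} in the Hilbert
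space valued form of \cite[Theorem 2.1 and Section 3.1]{BHV}. It says that,
given $f\in L^1\cap L^2(\H^n,E)$ and $\lambda,\delta>0$, there is $w$ in the
domain of $\CL$ such that
$$ f=(\CL+\delta)w+\mu,\qquad |\{w\ne0\}|\le\|f\|_1/\lambda,\qquad
\|\mu\|_2^2\le\lambda\|f\|_1 . $$
We conclude as in \cite{OSS,MWZ,BHV}. The horizontal gradient of a Sobolev
function vanishes almost everywhere on its zero set. Applying this twice, we
see that $\nabla^2(\CL+\delta)^{-1}f=\nabla^2(\CL+\delta)^{-1}\mu$ almost
everywhere on $\{w=0\}$. Using Chebyshev's inequality and \eqref{sob}, and
letting $\delta\to0$, we obtain
\begin{equation}\label{two}
\lambda\,|\{|\CR_2f|>\lambda\}|\le C\|f\|_1,\qquad f\in L^1\cap L^2(\H^n,E),
\end{equation}
with $C$ independent of $E$.

The remaining cases rest on two lemmas, proved at the end of the section. The
first replaces the Calder\'on--Zygmund decomposition. As in Duong and
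McIntosh \cite{DM}, each piece is smoothed by the heat semigroup at its own
scale, but no covering argument is used.

\begin{lem}\label{dec}
Let $f\ge0$ be bounded with compact support, let $\lambda,t_0>0$ and put
$t_k=2^kt_0$. There is a finite decomposition $f=\sum_{k\ge0}f_k$, $f_k\ge0$,
such that $g=\sum_kS_{t_k}f_k$ and $\varphi=\min(g/\lambda,1)$ satisfy
$\|(g-\lambda)_+\|_1\le\frac18\|f\|_1$ and
$$ S_{t_k/2}\,\varphi\ge\tfrac18\quad\text{a.e. on }\{f_k>0\},\qquad k\ge1. $$
\end{lem}

The second lemma replaces the doubling of balls.

\begin{lem}\label{stay}
There is $K\ge1$, independent of $n$, with the following property. Let
$0\le\varphi\le1$, $0<\eta<1$ and $\Omega=\{\sup_{s>0}S_s\varphi>\eta/500\}$.
If $S_t\varphi(x)\ge\frac18$, then
$$ S_s\1_{\Omega^c}(x)\le\eta^{t/(4Ks)},\qquad 0<s\le t/(4K). $$
\end{lem}

Granting the lemmas, we show that $\|R_D\|_{\rm w}\le CA$ in the following
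two cases.
\begin{enumerate}
\item[(a)] $D=\sum\xi_IX_I$ with $|\xi|=1$. Here $A=1$, and we put
$\eta=\frac12$.
\item[(b)] $D=\nabla^m$ with $m\ge3$. Here $A=n^{m/2-1}$, and we put
$\eta=\frac12n^{-1/4}$.
\end{enumerate}
In both cases $\eta^{-2}\le4A$, and $\|R_D\|_{2,2}\le C$ by \eqref{sob}. Let
$M$ be the weak type constant of $R_D$ on nonnegative functions in
$L^1\cap L^2$. It is finite by Calder\'on--Zygmund theory. We shall prove,
for $f,\lambda,t_0$ as in Lemma \ref{dec}, that
\begin{equation}\label{boot}
\lambda\,|\{|R_DS_{t_0}f|>4\lambda\}|\le(CA+M/8)\|f\|_1 .
\end{equation}
Letting $t_0\to0$ and using density, we get $M/4\le CA+M/8$. Hence
$M\le8CA$, as required.

Define
$$ w_k(s)=\frac{(s-t_0)_+^{m/2-1}-(s-t_k)_+^{m/2-1}}{\Gamma(m/2)}, $$
where a truncated power is zero for negative arguments. Then
\begin{equation}\label{wk}
R_D(S_{t_0}-S_{t_k})f_k=\int_0^\infty w_k(s)\,DS_sf_k\,ds,
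\end{equation}
and
\begin{equation}\label{wb}
\int_0^{2t_k}|w_k|\,ds\le Ct_k^{m/2},\qquad
|w_k(s)|+s|w_k'(s)|\le Ct_ks^{m/2-2}\quad(s\ge2t_k).
\end{equation}
Let $\epsilon=1/(64K)$. Split the integral \eqref{wk} at $s=\epsilon t_k$,
and let $b_1$ and $b_2$ be the sums over $k\ge1$ of the lower and upper
parts. Then
$$ R_DS_{t_0}f=\lambda R_D\varphi+R_D(g-\lambda)_++b_1+b_2 . $$
We estimate the measure of the set where each term exceeds $\lambda$ in
modulus. Since $\|\varphi\|_2^2\le\|f\|_1/\lambda$, the first term contributes
at most $C\|f\|_1/\lambda$. The second contributes at most
$M\|f\|_1/(8\lambda)$.

For $b_1$ let $\Omega$ be as in Lemma \ref{stay}. By Stein's maximal theorem
\cite{S2}, the maximal operator of a symmetric Markov semigroup is bounded on
$L^2$ by an absolute constant. So
$|\Omega|\le C\eta^{-2}\|\varphi\|_2^2\le CA\|f\|_1/\lambda$. The kernel of
$DS_s$ is $s^{-m/2}(\Xi\theta)h_s$, where $\|\Xi\|_{HS}$ equals $1$ in case
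(a) and $(2n)^{m/2}$ in case (b). Let $s\le\epsilon t_k$. By Fubini's theorem,
the symmetry of $h_s$, the Cauchy--Schwarz inequality and Lemmas \ref{ker},
\ref{dec} and \ref{stay},
\begin{align*}
\int_{\Omega^c}|DS_sf_k|
&\le Cs^{-m/2}\|\Xi\|_{HS}\int f_k\,(S_s\1_{\Omega^c})^{1/2}\\
&\le Cs^{-m/2}\|\Xi\|_{HS}\,\eta^{t_k/(16Ks)}\|f_k\|_1\\
&\le CAs^{-m/2}2^{-t_k/(16Ks)}\|f_k\|_1\le CAt_k^{-m/2}\|f_k\|_1 .
\end{align*}
In the third inequality we used $t_k/(16Ks)\ge4$. Now \eqref{wb} gives
$\int_{\Omega^c}|b_1|\le CA\|f\|_1$, so $b_1$ contributes at most
$CA\|f\|_1/\lambda$.

It remains to treat $b_2$. In case (a), Lemma \ref{ker} gives
$\|DS_s\|_{1,1}\le Cs^{-m/2}$, so $\|b_2\|_1\le C\|f\|_1$ by \eqref{wb}. In
case (b) this argument would lose a factor $n$, and we use \eqref{two}
instead. Write $b_2=\nabla^2V=\CR_2\CL V$, where
$$ V=\sum_{k\ge1}\int_{\epsilon t_k}^\infty w_k(s)\,\nabla^{m-2}S_sf_k\,ds . $$
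The integrals converge in the domain of $\CL$, because
$\|\nabla^jS_sf_k\|_2=O(s^{-(j+n+1)/2})$ as $s\to\infty$. By \eqref{comm},
$$ \CL\nabla^{m-2}S_s=-\partial_s\nabla^{m-2}S_s
+2i\sum_l l\,\Pi_l\nabla^{m-2}S_{s/2}\,TS_{s/2}. $$
Lemma \ref{ker} gives $\|\nabla^{m-2}S_s\|_{1,1}\le CAs^{1-m/2}$. Since
$T=[X_{n+1},X_1]$, it also gives $\|TS_s\|_{1,1}\le C/s$. As $m\ge3$, the
function $w_k$ is absolutely continuous, vanishes at $0$ and satisfies
$\int_0^{2t_k}|w_k'|\,ds\le Ct_k^{m/2-1}$. Integrating by parts and using
\eqref{wb}, we find
\begin{align*}
\|\CL V\|_1&\le CA\sum_k\|f_k\|_1
\bigg(\frac{|w_k(\epsilon t_k)|}{t_k^{m/2-1}}
+\int_{\epsilon t_k}^\infty\frac{s|w_k'(s)|+|w_k(s)|}{s^{m/2}}\,ds\bigg)\\
&\le CA\|f\|_1 .
\end{align*}
By \eqref{two}, $b_2$ contributes at most $CA\|f\|_1/\lambda$. This proves
\eqref{boot}.

The assertion about $R_P$ in Theorem \ref{weak} follows because the words
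$Z^\beta\bar Z^\gamma$ have mutually orthogonal coefficient tensors of norm
$2^{m/2}$. We are left with the two lemmas.

\begin{proof}[Proof of Lemma \ref{dec}]
Let $\Phi(y)=\int_0^y\min(s/\lambda,1)\,ds$ for $y\ge0$. We choose the $f_k$
successively, writing $g_k=\sum_{j\le k}S_{t_j}f_j$ and
$\varrho_k=f-\sum_{j\le k}f_j$, with $g_{-1}=0$ and $\varrho_{-1}=f$. Let
$f_k$ minimise
$$ \int\Phi(g_{k-1}+S_{t_k}\psi)-\frac18\int\psi\qquad
\text{over}\quad0\le\psi\le\varrho_{k-1}. $$
A minimiser exists, since this is a continuous convex functional on a bounded
closed convex subset of $L^2(\operatorname{supp}f)$. Comparison with $\psi=0$
gives
\begin{equation}\label{cost}
\int\Phi(g_k)\le\int\Phi(g_{k-1})+\frac18\int f_k .
\end{equation}
Differentiating along $f_k+\tau\varrho_k\1_U$ at $\tau=0^+$, for an arbitrary
measurable set $U$, we get
\begin{equation}\label{var}
S_{t_k}\Phi'(g_k)\ge\tfrac18\quad\text{a.e. on }\{\varrho_k>0\}.
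\end{equation}
The left side is at most $\|h_{t_k}\|_\infty\|f\|_1/\lambda$, which tends to
$0$. Hence $\varrho_k=0$ for large $k$, and the decomposition is finite.
Summing \eqref{cost} and using $(y-\lambda)_+\le\Phi(y)$ gives the first
assertion. The second follows from \eqref{var}, because $f_{k+1}\le\varrho_k$
and $\Phi'(g_k)\le\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stay}]
Let $U=e^{-1}S_{t-\tau}\varphi$ for $0\le\tau\le t/2$, so that $0<U\le1/e$.
Lemma \ref{ker} with $j=1$ and H\"older's inequality give
$|\nabla U|\le C(\ell/t)^{1/2}U^{1-1/\ell}$ for every $\ell\ge1$. Choosing
$\ell=\log(1/U)$ we find $K\ge1$ such that
$$ |\nabla\log U|^2\le(K/t)\log(1/U). $$
For $0\le\tau\le s$ put $\vartheta(\tau)=t/(2K(\tau+s))$. Then
$\vartheta\ge1$ and $\vartheta'=-2K\vartheta^2/t$. Since
$(\partial_\tau-\CL)U=0$,
$$ (\partial_\tau-\CL)U^{-\vartheta}=U^{-\vartheta}
\big(\vartheta'\log(1/U)+\vartheta(\vartheta+1)|\nabla\log U|^2\big)\le0 . $$
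By It\^o's formula, $U^{-\vartheta}$ is a positive local supermartingale,
hence a supermartingale, along the diffusion generated by $-\CL$. As
$\vartheta(0)=2\vartheta(s)$,
$$ S_s\big(U(s,\cdot)^{-\vartheta(s)}\big)(x)\le U(0,x)^{-2\vartheta(s)}
\le(8e)^{2\vartheta(s)}\le500^{\vartheta(s)} . $$
On $\Omega^c$ we have $U(s,\cdot)\le\eta/500$. Since $\vartheta(s)=t/(4Ks)$,
Chebyshev's inequality completes the proof.
\end{proof}

\section{The vector of all Riesz transforms of a given order}

We now finish the proof of Theorem \ref{full}, starting with the upper bound
on $L^p$. By \eqref{sob} and Theorem \ref{main},
$\|\CR_m\|_{p,p}\le C(p^*)^{1+\nu}$. This suffices when $m\le2$ or
$\frac32\le p\le3$. For $p<\frac32$, Marcinkiewicz interpolation between the
weak type bound and the $L^2$ bound gives also $\|\CR_m\|_{p,p}\le Cp'n^\nu$.
The smaller of the two bounds is the one claimed.

It remains to show that $\|\CR_m\|_{p,p}\le Cp$ for $p\ge3$ and $m\ge3$. We
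return to \eqref{rep} with $D=\Pi_k\nabla^m$, and may assume that $g$ takes
values in the range of $\Pi_k$. Now $q=p$, $\kappa=r-1\le\frac12$ and
$|G_t|\le W_t$. Let $\nabla^*$ be the formal adjoint of $\nabla$. Then
$\langle DF_t,G_t\rangle=\langle\nabla^{m-1}F_t,\nabla^*G_t\rangle$, so
$$ |\langle R_Df,g\rangle|\le C\,\sq{t^{(m-1)/2}W_t^{1-r/2}\nabla^{m-1}F_t}\,
\sq{t^{1/2}W_t^{r/2-1}\nabla^*G_t}. $$
The first factor is at most $Cq^{1/2}$ by Proposition \ref{key}(ii). For the
second, put $b_t=W_t^{r/2-1}G_t$ and note that
$$ W_t^{r/2-1}|\nabla^*G_t|\le|\nabla^*b_t|+W_t^{r/2-1}|\nabla W_t| . $$
By \eqref{bil} with $D=\nabla$ and $s=\frac12$ we have
$\|\nabla^*b_t\|_2\le C\|\nabla b_t\|_2$. We apply Proposition \ref{key}(i)
to $g$ and Proposition \ref{key}(ii) to $\phi$, both with $j=1$. This bounds
the second factor by $Cq^{1/2}$, and the upper bounds are proved.

The lower bounds, for all $n\ge1$, come from Euclidean quotients. Let
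$2\le d\le2n$ and write points of $\H^n$ as $(v,v'',u)$ with $v\in\R^d$. Let
$B$ be the unit ball of $\R^d$, let $\chi$ be the indicator of an open cube
in $\R^{2n-d+1}$, and put
$$ f_\epsilon(v,v'',u)=\1_B(v)\,\chi(\epsilon v'',\epsilon^2u). $$
Off the support of $f_\epsilon$ we have
$\CR_mf_\epsilon(x)=\int k(y)f_\epsilon(xy)\,dy$, where
$k=\Gamma(m/2)^{-1}\int_0^\infty t^{m/2-1}k_t\,dt$ and $k_t$ is the kernel of
$\nabla^mS_t$. Since $k_1$ is a Schwartz function, homogeneity gives
$$ \int_0^\infty t^{m/2-1}|k_t(z,u)|\,dt\le C_{m,n}(|z|^2+|u|)^{-n-1}. $$
The right side is integrable over any set on which $v$ stays in a compact
subset of $\R^d\setminus\{0\}$. On functions of $v$ alone, $S_t$ and
$X_1,\dots,X_d$ act as the heat semigroup and the partial derivatives of
$\R^d$, and the other $X_j$ vanish. Let $\CR_m^{(d)}$ be the Euclidean
analogue of $\CR_m$ on $\R^d$. By dominated convergence,
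$$ |\CR_mf_\epsilon(v,v''/\epsilon,u/\epsilon^2)|\longrightarrow
|\CR_m^{(d)}\1_B(v)|\qquad(\epsilon\to0) $$
whenever $|v|>1$ and $(v'',u)$ lies in the cube.

Suppose that $|\CR_m^{(d)}\1_B(v)|\ge\gamma|v|^{-d}$ for $|v|\ge\varrho$,
where $\varrho>1$. Fatou's lemma and integration in polar coordinates then
give
\begin{equation}\label{low}
\|\CR_m\|_{\rm w}\ge\gamma,\qquad
\|\CR_m\|_{p,p}\ge\frac{\gamma\,\varrho^{-d/p'}}{(p-1)^{1/p}}
\ge C^{-1}\gamma\,\varrho^{-d/p'}p'\quad(1<p\le2).
\end{equation}
The same argument applies to a linear combination of the components of
$\CR_m$, and to its adjoint.

Take first $d=2$ and the combination $(X_1+iX_2)^m\CL^{-m/2}$, which is
dominated by $2^{m/2}|\CR_m|$. The kernel of its Euclidean analogue is a
nonzero multiple of $(v_1+iv_2)^m|v|^{-m-2}$, see \cite[Chapter III]{S1}. So
for this operator and for its adjoint, \eqref{low} holds with $\gamma$ and
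$\varrho$ depending only on $m$. Thus
\begin{equation}\label{plane}
\|\CR_m\|_{\rm w}\ge C^{-1},\qquad
\|\CR_m\|_{p,p}\ge C^{-1}p^*\quad(1<p<\infty).
\end{equation}

Next let $d>m$ be large. Then
$\CR_m^{(d)}\1_B=c_{d,m}\nabla^m(|\cdot|^{m-d}*\1_B)$, where
$$ c_{d,m}|B|=\frac{\Gamma((d-m)/2)}{2^m\,\Gamma(m/2)\,\Gamma(d/2+1)}
\asymp d^{-m/2-1}. $$
For a unit vector $e$, repeated differentiation gives
$$ \partial_e^m|y|^{m-d}=(-d)^m|y|^{-d}
\big((e\cdot y/|y|)^m+O_m(1/d)\big). $$
Let $|v|\ge2$ and $e=v/|v|$. For $y\in v+B$ we have
$e\cdot y/|y|\ge\sqrt3/2$, so the last factor exceeds $C^{-1}$ once
$d\ge d_0(m)$. Since $|y|^{-d}$ is subharmonic away from the origin,
$$ |\CR_m^{(d)}\1_B(v)|\ge C^{-1}d^mc_{d,m}\int_{v+B}|y|^{-d}\,dy
\ge C^{-1}d^{m/2-1}|v|^{-d}. $$
Hence \eqref{low} holds with $\gamma=C^{-1}d^{m/2-1}$ and $\varrho=2$. We
choose $d=2n$ for the weak type bound and $d=\min(2n,\lfloor p'\rfloor)$ for
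the $L^p$ bound with $p\le2$. If this $d$ is smaller than $d_0(m)$, or if
$m\le2$ or $p\ge2$, then \eqref{plane} already gives what is needed. Theorem
\ref{full} is proved.

In particular $\|\CR_m\|_{p,p}\asymp(p')^{1+\nu}\|\CR_m\|_{2,2}$ when
$n\ge p'\ge2$. This shows that the exponent in Theorem \ref{main} is optimal.

\section{Riesz transforms on the reduced Heisenberg group and for Hermite
expansions}

As in \cite{ST}, the $L^p$ estimates can be transferred to related settings.
Let $\pi$ be one of three representations of $\H^n$: right translation on the
reduced group $\H^n/\{(0,2\pi k):k\in\mathbb Z\}$, twisted translation on
$\C^n$, or a Schr\"odinger representation on $\R^n$. Then $\pi(\CL)$ is,
respectively, the sublaplacian of the reduced group, the special Hermite
operator or the Hermite operator.

\begin{thm}\label{trans}
For every operator $D$ of order $m$ and $1<p<\infty$,
$$ \|\pi(D)\pi(\CL)^{-m/2}\|_{p,p}\le2\|R_D\|_{p,p}. $$
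In particular, in all three settings the Riesz transform attached to a solid
harmonic $P$ of degree $m$ has norm at most $C_m(p^*)^{1+\nu}\|P\|_\infty$.
\end{thm}

\begin{proof}
The operator $R_D(S_\epsilon-S_{1/\epsilon})$ has norm at most
$2\|R_D\|_{p,p}$. By the computation in \eqref{wk} and \eqref{wb}, it has the
form $F\mapsto\int k_\epsilon(y)F(\cdot\,y)\,dy$ with $k_\epsilon\in L^1$.
Each $\pi(y)$ is a measure preserving substitution followed by multiplication
by a unimodular function, hence an isometry of vector valued $L^p$. Since
$\H^n$ is amenable, the transference principle of Coifman and Weiss \cite{CW}
gives the same norm bound for
$$ \int k_\epsilon(y)\pi(y)\,dy=\pi(D)\pi(\CL)^{-m/2}
\big(e^{-\epsilon\pi(\CL)}-e^{-\pi(\CL)/\epsilon}\big). $$
(Its proof, which tests the convolution inequality on $\pi(x)\psi$ cut off to
a large box in $x$, is unchanged for matrix valued kernels.) As
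$\epsilon\to0$ these operators converge in $L^2$ on vectors whose spectral
support is compact in $(0,\infty)$. Such vectors are dense because $\pi(\CL)$
is injective. The uniform bound for $p=2$ therefore gives strong convergence
on $L^2$, and Fatou's lemma completes the proof.
\end{proof}

For the Hermite operator, dimension-free bounds for vectors of higher order
transforms given by monomials in the creation and annihilation operators were
obtained in \cite{HRST} and \cite{LP2}. The additional content of Theorem
\ref{trans} is the bound in terms of $\|P\|_\infty$.

The arguments of Sections 2--4 also apply on $\R^d$. There one takes $T=0$,
the decomposition of $D$ is unnecessary, and the function $\theta$ of Lemma
\ref{ker} is a Hermite tensor. Thus Theorems \ref{main}, \ref{full} and
\ref{weak} hold on $\R^d$, $d\ge2$, with $d$ in place of $n$.

Two questions are left open. We have made no attempt to optimise the
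dependence of the constants on $m$. We also do not know whether the estimate
$\|R_D\|_{\rm w}\le C_mn^\nu\|R_D\|_{2,2}$, proved above for $D=\nabla^m$,
holds for every $D$ of order $m\ge3$.

\end{document}
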